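\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bx}{{\bf x}}
\newcommand{\br}{{\bf r}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\begin{center}
{\Large\bf Exponentially Sharp Critical Line in the Full\\[1mm]
Gross-Pitaevskii Dynamics of a Driven Condensate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\begin{abstract}
A weakly interacting trapped condensate, driven in resonance with one of its
transitions, is studied in up to three dimensions without truncation to two
modes. Under a nonresonance condition on the other levels, the critical line
of the population dynamics is proved to exist in the Gross-Pitaevskii equation
itself. If $\ep$ measures the interaction and the driving, the line is
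displaced from its two-mode position by an amount of order $\ep$, which is
calculated. The interval of driving amplitudes over which the first oscillation
changes from locked to unlocked is much narrower, being at most of order
$\exp(-c\ep^{-1/3})$. Down to this scale, the critical slowing down and the
singularity of the order parameter are logarithmic, with explicit amplitudes.
The density and the current are found with controlled errors.
\end{abstract}

\section{Introduction}

The stationary solutions of the Gross-Pitaevskii equation in a trap form a
discrete family of coherent modes. An alternating field tuned to a transition
frequency transfers atoms from the ground state to an excited mode [1].
Yukalov, Yukalova, and Bagnato [2] found that, in the two-mode description,
this transfer changes abruptly on a critical line $b+\delta\simeq1/2$, where
$b$ and $\delta$ are the scaled amplitude and detuning of the field. By an
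approximate time averaging they assigned the index $1/2$ to the order
parameter. The recent review [3] presents the same line and index.

The two-mode equations are by now well understood. They are solved by elliptic
functions [4], and their exact time averages have logarithmic singularities
[5,6]. Their exact critical line, with its endpoint, was obtained by Chu et
al.\ [6] for the equivalent Lipkin-Meshkov-Glick model. None of these facts is
claimed here as new.

Much less is known about the Gross-Pitaevskii equation itself. For resonant
driving, the few-mode picture is supported by simulations [7]. For undriven
one-dimensional double wells there are rigorous reductions [8--11]. In
particular, Bambusi and Sacchetti [9] prove persistence or destruction of
beating over exponentially long times, and Goodman, Marzuola, and Weinstein
[11] shadow two-mode orbits that keep away from the separatrix. However, an
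approximation theorem cannot resolve a transition more finely than its own
error. The neglected modes and counter-rotating terms are of relative order
$\ep$, the ratio of the interaction energy to the level spacing. They might
therefore smear the line over a strip of width $\ep$ and remove the critical
effects, which in Ref.\ [2] occur under parameter changes as small as
$10^{-7}$.

This paper has three purposes. The first is to prove that, for the first
oscillation of the populations, no such smearing occurs: with all modes and all
oscillating terms retained, the threshold is sharp up to $\exp(-c\ep^{-1/3})$.
The second is to locate the threshold beyond the two-mode approximation. The
third is to derive the critical laws from the partial differential equation.
We know of no earlier result of this kind for a driven condensate.

The tools are classical: averaging [12], a normal-form correction of the norm
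[13], control of spatial derivatives through the time derivative [14],
Wa\.zewski's shooting argument [15], and an ejection estimate near an unstable
state, in the spirit of Ref.\ [16]. The main point is to compare two exact
solutions with each other, rather than with a two-mode orbit. The errors are
then proportional to the distance between the solutions, however small it is.

\section{Critical Phenomena}

Setting $\hbar=m_0=1$, we write the equation, in one, two, or three
dimensions, as
\begin{equation}\label{gp}
i\dot\psi=H\psi+\ep F(t,\psi),\qquad
F=g|\psi|^2\psi+bV\psi,\qquad V=\re\left[v(\br)e^{i\om t}\right],
\end{equation}
with $H=-\frac12\nabla^2+U(\br)$ and $\|\psi\|=1$. Here $\|\cdot\|$ is the
$L^2$ norm, and $\langle\cdot,\cdot\rangle$ is antilinear in its first
argument. A dot means $d/dt$, and a prime means $d/d\tau$, where $\tau=\ep t$
is the slow time.

Let $H\vp_k=E_k\vp_k$, with $\{\vp_k\}$ an orthonormal basis. The ground state
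$\vp_0$ is real and nondegenerate, and we shift the energy so that $E_0=0$. The
label $1$ is given to the mode to be excited, which need not be the lowest
excited one. We put $E_1=\om_0$ and $\om=\om_0+\ep\Delta$. The wave function is
decomposed exactly as
\begin{equation}\label{dec}
\psi=u+z,\qquad u=a_0\vp_0+a_1e^{-i\om t}\vp_1,\qquad z=Q\psi ,
\end{equation}
where $Q$ projects on the modes $k\neq0,1$. The fractional populations are
$n_0=|a_0|^2$ and $n_1=|a_1|^2$. At fixed $a=(a_0,a_1)$,
$$
F(t,u)=\sum_{m=-1}^{2}F_m e^{-im\om t},\qquad
u^2=\sum_{m=0}^{2}q_m e^{-im\om t},
$$
where
\begin{align}
F_{-1}&=ga_0^2a_1^*\vp_0^2\vp_1^*+\tfrac12ba_0v\vp_0,\nonumber\\
F_0&=ga_0\left(n_0\vp_0^2+2n_1|\vp_1|^2\right)\vp_0+\tfrac12ba_1v\vp_1,
\nonumber\\
F_1&=ga_1\left(n_1|\vp_1|^2+2n_0\vp_0^2\right)\vp_1+\tfrac12ba_0v^*\vp_0,
\label{Fm}\\
F_2&=ga_0^*a_1^2\vp_0\vp_1^2+\tfrac12ba_1v^*\vp_1 .\nonumber
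\end{align}
Three assumptions are made.

\medskip
{\bf (A)} {\it The potential $U$ is bounded below and $H$ has discrete
spectrum. Its domain, with the norm $\|\psi\|_H=\|\psi\|+\|H\psi\|$, embeds in
$L^\infty$. The function $v$ is bounded, and multiplication of two functions,
as well as multiplication by $v$, is continuous on this domain.}

For $v$ bounded together with two derivatives, this holds in a smooth or convex
box with hard walls and bounded $U$. It also holds in the whole space for
smooth $U\to\infty$ with $|\nabla U|\le C(1+|U|)$, where the domain is the
Sobolev space $H^2$ restricted by $U\psi\in L^2$. By the contraction principle,
Eq.\ (\ref{gp}) then has a unique solution, continuous in the norm
$\|\cdot\|_H$ and continuously differentiable in $L^2$, for as long as
$\|\psi\|_H$ stays bounded.

\medskip
{\bf (B)} {\it With $I_{kl}=\int|\vp_k|^2|\vp_l|^2d\br$, the amplitudes
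$\alpha=\frac g2(4I_{01}-I_{00}-I_{11})$ and
$\beta=\langle\vp_0,v\vp_1\rangle$ are nonzero.}

Rescaling $\ep$, $g$, $v$ and choosing the phase of $\vp_1$, we arrange that
$\alpha=\beta=\sigma=\pm1$. Then $b$ and
$\delta=\sigma[\Delta-\frac g2(I_{11}-I_{00})]$ correspond to the dimensionless
parameters of Refs.\ [2,3]. Smallness of $\ep$ is the usual condition that the
transition amplitudes be small compared with the transition frequency [3].

\medskip
{\bf (C)} {\it For $k,l\neq0,1$ and all $a,b$, one has
$\langle\vp_k,F_m\rangle=0$ if $E_k=m\om_0$, and
$\int q_m^*\vp_k\vp_l\,d\br=0$ if $E_k+E_l=m\om_0$.}

These are finitely many conditions. They hold whenever no such $E_k$ or
$E_k+E_l$ equals $\om_0$ or $2\om_0$. They also allow a vortex mode driven by a
rotating field in an axially symmetric trap: there $F_m$ and $q_m$ carry
angular momentum $m$, so the degenerate antivortex does not violate (C).

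\medskip
The initial state is the ground state of the undriven nonlinear equation, that
is, the normalized real stationary solution continuing $\vp_0$. By the implicit
function theorem,
\begin{equation}\label{init}
\psi(0)=\vp_0-\ep g\sum_{k\ne0}\frac{\langle\vp_k,\vp_0^3\rangle}{E_k}\,\vp_k
+O(\ep^2)
\end{equation}
in the norm $\|\cdot\|_H$.

We first recall the two-mode limit in a convenient form. It is
$a'=\Gamma(a)\equiv-i\,\partial h/\partial a^*$, with
$$
h=\frac g2\left(I_{00}n_0^2+4I_{01}n_0n_1+I_{11}n_1^2\right)-\Delta n_1
+\sigma b\,\re(a_0^*a_1).
$$
For $|a|=1$, define the unit vector $s=(s_1,s_2,p)$ by
$s_1+i\sigma s_2=2a_0^*a_1$ and $p=|a_1|^2-|a_0|^2$, and put $n=(1+p)/2$. Then
\begin{equation}\label{bloch}
s'=B(s,b)\equiv\bigl(-(p+\delta)s_2,\;(p+\delta)s_1+bp,\;-bs_2\bigr),
\end{equation}
and $h=\frac g2I_{00}+\sigma{\cal E}$, with the integral of motion
\begin{equation}\label{E}
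{\cal E}(s,b)=n(1-n-\delta)+\tfrac12bs_1 .
\end{equation}
On the level ${\cal E}=0$, which contains the starting point $n=0$,
\begin{equation}\label{quad}
(n')^2=b^2n(1-n)-n^2(1-n-\delta)^2 .
\end{equation}
For $-1/8<\delta<1$, put
\begin{equation}\label{bc}
n_*=\frac{3-\sqrt{1+8\delta}}4,\qquad b_c^2=4n_*^3(1-n_*),
\end{equation}
$$
n_+=4n_*(1-n_*),\qquad \la=n_*\sqrt{3-4n_*}.
$$
At $b=b_c>0$, the right side of Eq.\ (\ref{quad}) equals $n(n-n_*)^2(n_+-n)$.
Thus Eq.\ (\ref{bc}) parametrizes the two-mode critical line of Ref.\ [6],
whose tangent at $\delta=0$ is $b+\delta=1/2$. The point
$s_*=(-2\sqrt{n_*(1-n_*)},0,2n_*-1)$ is a saddle with exponents $\pm\la$. On
its two separatrix loops, $n$ is a time translate of
\begin{equation}\label{N}
N_\pm(\tau)=n_*+\frac{2\la^2}{2n_*-n_+\pm n_+\cosh\la\tau},\qquad
N_-(0)=0,\quad N_+(0)=n_+ .
\end{equation}

The influence of the neglected terms will be expressed through
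\begin{equation}\label{h2}
h_2(a)=\sum_{m=-1}^{2}\;\sum_{k:\,E_k\ne m\om_0}
\frac{|\langle\vp_k,F_m\rangle|^2}{m\om_0-E_k},
\end{equation}
where $k=0,1$ are included. With $a_*=(\sqrt{1-n_*},-\sqrt{n_*})$ and $h_2$
evaluated at $b=b_c$, define
\begin{equation}\label{b1}
b_1=\frac{1}{\sqrt{n_*(1-n_*)}}\left\{\sigma\bigl[h_2(a_*)-h_2(1,0)\bigr]
-\frac{b_c^2}{4\om_0}\,\re\langle\vp_1,v\vp_0\rangle\right\}.
\end{equation}

\medskip
{\bf Theorem.} {\it Assume (A)--(C) and fix $\delta\in(-1/8,1)$. There are
positive constants $c,C,\ell_0$ such that, for all sufficiently small $\ep>0$
and all $b\in[0,1]$, the solution of Eqs.\ (\ref{gp}), (\ref{init}) exists for
$0\le\tau\le T\equiv c\ep^{-1/3}$. Moreover, there is a critical amplitude
\begin{equation}\label{beps}
b_\ep=b_c+\ep b_1+O\left(\ep^2|\ln\ep|^3\right)
\end{equation}
with the following properties, in which $\ell=|b-b_\ep|$.

{\rm(i)} Let $e^{-\la T/2}\le\ell\le\ell_0$, and let $\pm$ be the sign of
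$b-b_\ep$. There is a time $\tau_b$, with
\begin{equation}\label{taub}
\left|\tau_b-\la^{-1}\ln(1/\ell)\right|\le C,
\end{equation}
such that
\begin{equation}\label{prof}
n_1(\tau)=N_-(\tau)+N_\pm(\tau-\tau_b)-n_*+o(1)\qquad(0\le\tau\le\tau_b).
\end{equation}
The remainder tends to zero, both uniformly and in $L^1(0,\tau_b)$, whenever
$\ep+\ell\to0$ within the stated range.

{\rm(ii)} If $\ell<e^{-\la T/2}$, then $|n_1(\tau)-N_-(\tau)|\le C\ep^{2/3}$
for $\tau\le T/4$.

{\rm(iii)} If $b\le b_c-C\ep^{1/3}$, then $n_1(\tau)<n_*$ for all $\tau\le T$.}

\medskip
Thus the excited population rises to the plateau $n_*$ and waits there. It
then returns to zero if $b<b_\ep$, and climbs to $n_+$ if $b>b_\ep$. A change
of $b$ by $2e^{-\la T/2}$ switches between the two outcomes.

As the order parameter we take the population difference averaged over this
first excursion,
$$
\eta=\frac1{\tau_b}\int_0^{\tau_b}(n_0-n_1)\,d\tau .
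$$
In the two-mode model, an average between turning points coincides with the
infinite-time average. From the factorized Eq.\ (\ref{quad}),
$$
\int_0^\infty(N_--n_*)\,d\tau=-\int_0^{n_*}\frac{dn}{\sqrt{n(n_+-n)}}=-\gamma,
\qquad \gamma\equiv2\arcsin\sqrt{\frac{n_*}{n_+}},
$$
and in the same way $\int_0^\infty(N_+-n_*)\,d\tau=\pi-\gamma$. Also
$n_0+n_1=1-\|z\|^2$, and $\int_0^T\|z\|^2d\tau=O(\ep)$ by Eq.\ (\ref{zb})
below. Hence part (i) gives, with $\eta_c=1-2n_*$,
\begin{equation}\label{eta}
\eta-\eta_c=\frac{\la}{\ln(1/\ell)}\times
\begin{cases}4\gamma+o(1),& b<b_\ep,\\ 4\gamma-2\pi+o(1),& b>b_\ep.\end{cases}
\end{equation}
At $\delta=0$ the amplitude on the side $b>b_\ep$ vanishes. The critical law of
the Gross-Pitaevskii equation is therefore logarithmic, rather than a square
root, and it holds at distances $\ell$ smaller than any power of $\ep$.

The theorem is proved in the next three sections. Constants $C$ and the symbols
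$O(\cdot)$ are uniform in $\ep$, $b$, and $\tau$.

\section{Nonresonant Modes}

The decomposition (\ref{dec}) turns Eq.\ (\ref{gp}) into
$$
\dot a=\ep G(t,a,z),\qquad i\dot z=Hz+\ep QF(t,u+z),
$$
where
$$
G=-i\frac{\partial}{\partial a^*}\left[-\Delta|a_1|^2+
\int\left(\frac g2|u+z|^4+bV|u+z|^2\right)d\br\right].
$$
The mean of $G_0\equiv G(t,a,0)$ over a period, at fixed $a$, is $\Gamma(a)$.
Put $\mu=\|z\|_H$. Since $|a|\le1$, the function $G$ is bounded while
$\mu\le1$.

We separate the forced part of $z$ by writing $z=\ep Z+w$, with
$$
Z(t,a)=\sum_m e^{-im\om t}\sum_{k\ne0,1}
\frac{\langle\vp_k,F_m\rangle}{m\om-E_k}\,\vp_k .
$$
Here and in Eq.\ (\ref{S}), the terms whose numerators vanish by (C) are
omitted. The other denominators stay away from zero for small $\ep$, because
the spectrum is discrete. So $Z$ is a polynomial in $a,a^*,b,e^{\pm i\om t}$
with coefficients bounded in $\|\cdot\|_H$, and
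$(i\partial_t-H)Z=QF(t,u)$. With the real potential $W=2g|u|^2+bV$, we get
\begin{equation}\label{w}
i\dot w=Hw+\ep Q\left(Ww+gu^2w^*+f\right),
\end{equation}
\begin{equation}\label{f}
f=\ep\left(WZ+gu^2Z^*-i\,d_aZ\cdot G\right)
+g\left(2u|z|^2+u^*z^2+|z|^2z\right),
\end{equation}
where $d_a$ is the real differential in $a$.

A direct estimate of the pairing term $gu^2w^*$ would allow growth like
$e^{C\tau}$, which could compete with the instability of the saddle. Condition
(C) excludes this.

\medskip
{\bf Lemma 1.} {\it Suppose $\mu\le1$ on $[0,\tau]$, with $\tau\le1/\ep$. Let
$\chi=Q\chi$ and $f$ be any functions continuous in time with values in $L^2$,
such that $\chi$ satisfies Eq.\ (\ref{w}) mode by mode, with source $f$. Then
$$
\|\chi(\tau)\|\le C\|\chi(0)\|+C\int_0^\tau\|f(\theta)\|\,d\theta .
$$}

{\it Proof.} With $\chi_k=\langle\vp_k,\chi\rangle$, introduce
\begin{equation}\label{S}
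S=\sum_{m=0}^2e^{im\om t}\sum_{k,l\ne0,1}
\frac{\int q_m^*\vp_k\vp_l\,d\br}{E_k+E_l-m\om}\,\chi_k\chi_l .
\end{equation}
The underlying bilinear form is bounded on $L^2$. Indeed, for
$E_k,E_l>2\om_0$, write the inverse denominator as
$\int_0^\infty e^{-\theta(E_k+E_l-m\om)}d\theta$. This bounds the norm of that
part by $\|q_m\|_\infty/(4\om_0-m\om)$. What remains consists of finitely many
rows and columns, each square summable.

Differentiation of the phases cancels the denominators, and $\dot q_m=O(\ep)$.
Therefore
$$
\dot S=-i\int u^{*2}\chi^2d\br+O\left(\ep\|\chi\|^2+\ep\|\chi\|\|f\|\right).
$$
Since $W$ is real,
$$
\frac d{dt}\|\chi\|^2=-2\ep g\,\im\int u^{*2}\chi^2d\br+O(\ep\|\chi\|\|f\|).
$$
Both identities are justified by differentiating finite sums over modes and
passing to the limit in their integrated form. The quantity
${\cal N}=\|\chi\|^2+2\ep g\,\re S$ is comparable with $\|\chi\|^2$, and the
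pairing term cancels from its derivative. In slow time,
$|{\cal N}'|\le C\ep{\cal N}+C{\cal N}^{1/2}\|f\|$. Gronwall's inequality
completes the proof. $\Box$

\medskip
{\bf Lemma 2.} {\it If $c$ is small enough, the solution exists for
$\tau\le T=c\ep^{-1/3}$, and
\begin{equation}\label{zb}
\|z\|+\|w\|\le C\ep(1+\tau),\qquad \mu\le C\ep(1+\tau)^2,\qquad
\int_0^T\mu\,d\tau\le1 .
\end{equation}}

{\it Proof.} We work on the maximal subinterval of $[0,T]$ on which $\mu\le1$
and $\int_0^\tau\mu\le1$. There $\|\dot z\|$ and $|\dot G|$ are bounded.
Estimating all factors $z$ but one in $L^\infty$, we find from Eq.\ (\ref{f})
$$
\|f\|\le C\ep+C\mu\|w\|,\qquad
\|\dot f\|\le C\ep+C\mu\left(\|w\|+\|\dot w\|\right).
$$
By Eqs.\ (\ref{init}) and (\ref{w}), $\|w(0)\|+\|\dot w(0)\|\le C\ep$. Lemma 1
and Gronwall's inequality give $\|w\|\le C\ep(1+\tau)$.

The derivative $\dot w$ satisfies Eq.\ (\ref{w}), mode by mode, with the source
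$\dot f+\dot Ww+2gu\dot uw^*$. Its norm is at most
$C\ep(1+\tau)+C\mu\|\dot w\|$. The same argument gives
$\|\dot w\|\le C\ep(1+\tau)^2$.

Solving Eq.\ (\ref{w}) for $Hw$, we conclude that $\mu\le C\ep(1+\tau)^2$, with
$C$ independent of $c$. For small $c$ and $\ep$, this implies $\mu\le1/2$ and
$\int_0^\tau\mu\le1/2$. Hence the maximal interval is all of $[0,T]$. $\Box$

\medskip
Next we remove the fast oscillations of $a$. Let $\Phi(t,a)$ be the zero-mean
periodic solution of $\partial_t\Phi=G_0-\Gamma$, namely
\begin{equation}\label{Phi}
\Phi_k=\sum_{m\ne k}\frac{\langle\vp_k,F_m\rangle}{(m-k)\om}\,
e^{-i(m-k)\om t}\qquad(k=0,1).
\end{equation}
The variable $A=a-\ep\Phi$ satisfies exactly
\begin{equation}\label{A}
A'=\Gamma(A)+R,\qquad
R=\Gamma(a)-\Gamma(A)+G-G_0-\ep\,d_a\Phi\cdot G .
\end{equation}
Since $\re(a^*\cdot G_0)=0$ identically, also $\re(a^*\cdot\Phi)=0$. Thus
\begin{equation}\label{norm}
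|A|^2=1-\|z\|^2+\ep^2|\Phi|^2 .
\end{equation}
From now on $s$ and $n$ are built from $A/|A|$, so that $n_1=n+O(\ep)$.

We compare the solutions for two amplitudes $b,\tilde b\in[0,1]$, marking the
second by a tilde. Put
$$
D_a=|b-\tilde b|+|a-\tilde a|,\qquad D_s=|b-\tilde b|+|s-\tilde s|,
$$
$$
M[D](\tau)=\sup_{0\le\theta\le\tau}e^{\la(\tau-\theta)/2}D(\theta).
$$

{\bf Lemma 3.} {\it For $\tau\le T$ one has $s'=B(s,b)+{\cal R}$, where
\begin{equation}\label{red}
|{\cal R}|\le C\ep(1+\tau),\qquad
|{\cal R}-\tilde{\cal R}|\le C\ep(1+\tau)\,M[D_s].
\end{equation}
Initially, $s(0)=(0,0,-1)+O(\ep)$ and $|s(0)-\tilde s(0)|\le C\ep|b-\tilde b|$.}

\medskip
{\it Proof.} The initial estimates follow from $a(0)=\tilde a(0)$. The
remainder ${\cal R}$ is real-linear in $R$ and $|A|^2-1$, with coefficients
smooth in $A$ and $b$. So the first bound follows from Eqs.\ (\ref{zb}),
(\ref{A}), and (\ref{norm}).

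The difference $w-\tilde w$ satisfies Eq.\ (\ref{w}) with the source
$$
(W-\tilde W)\tilde w+g(u^2-\tilde u^2)\tilde w^*+f-\tilde f ,
$$
whose norm is at most $C\ep(1+\tau)D_a+C(\ep+\mu+\tilde\mu)\|w-\tilde w\|$. Its
initial value is $O(\ep|b-\tilde b|)$. The coefficient $\ep+\mu+\tilde\mu$ has
a bounded integral, so Lemma 1 and Gronwall's inequality give
$$
\|z-\tilde z\|\le CJ,\qquad
J\equiv\ep(1+\tau)\Bigl(D_a+\int_0^\tau D_a\,d\theta\Bigr).
$$
By Eqs.\ (\ref{A}) and (\ref{norm}), the differences $R-\tilde R$ and
$|A|^2-|\tilde A|^2$ are then $O(J)$. Hence so is ${\cal R}-\tilde{\cal R}$.

It remains to bound $D_a$, which includes the overall phase, by $D_s$. We have
$\Gamma(A)=-iLA$, where the Hermitian matrix $L$ depends only on $|A_0|^2$,
$|A_1|^2$, and $b$. Consequently $|L-\tilde L|\le C(D_s+J)$. The term
$-iL(A-\tilde A)$ does not change $|A-\tilde A|$, so
$$
D_a\le C|b-\tilde b|+C\int_0^\tau(D_s+J)\,d\theta .
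$$
Since $M[\int_0^\tau D]\le(2/\la)M[D]$, this yields
$M[D_a]\le CM[D_s]+C\ep(1+\tau)M[D_a]$. The last term is absorbed for small
$\ep$. Therefore $J\le C\ep(1+\tau)M[D_s]$. $\Box$

\medskip
Part (iii) of the theorem follows at once. By Eq.\ (\ref{red}),
$|{\cal E}|\le C\ep(1+\tau)^2\le C\ep^{1/3}$. But at a moment when $n_1=n_*$,
Eq.\ (\ref{E}) would give ${\cal E}\ge(b_c-b)\sqrt{n_*(1-n_*)}-C\ep$.

\section{Passage near the Saddle}

Near $s_*$ we use the coordinates $\bx=(x,y)$,
$$
x=n-n_*-\frac{b_cs_2}{2\la},\qquad y=n-n_*+\frac{b_cs_2}{2\la},
$$
with $|\bx|=\max(|x|,|y|)$. The equation of Lemma 3 becomes
$$
\bx'=\Lambda\bx+P(\bx,b)+\hat{\cal R},\qquad\Lambda={\rm diag}(\la,-\la),
$$
where $\hat{\cal R}$ is a fixed linear image of ${\cal R}$. In a fixed
neighbourhood of the saddle there is a constant $C_0$ such that
$|\hat{\cal R}|\le C_0\ep(1+\tau)$ and
\begin{equation}\label{lip}
|P(\bx,b)-P(\tilde\bx,\tilde b)|\le
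C_0\bigl(|\bx|+|\tilde\bx|+|\tilde b-b_c|\bigr)|\bx-\tilde\bx|
+C_0|b-\tilde b| .
\end{equation}
Fix $\varrho>0$ so that this neighbourhood contains $|\bx|\le4\varrho$ and
$6C_0\varrho\le\la/8$.

Let $s^0(\tau)$ be the solution of Eq.\ (\ref{bloch}) at $b=b_c$ starting from
$n=0$. It has $n=N_-$ and $|s^0-s_*|\le Ce^{-\la\tau}$. We need its response
$\zeta=\partial n/\partial b$ to a change of $b$. Differentiating
Eq.\ (\ref{quad}) in $b$ and in $\tau$ gives $n'\zeta'-n''\zeta=bn(1-n)$, whence
$$
\zeta=N_-'\int_0^\tau\frac{b_cN_-(1-N_-)}{(N_-')^2}\,d\theta .
$$
Since $N_-'$ is asymptotic to a positive multiple of $e^{-\la\tau}$, we have
$\zeta\to+\infty$ and $\zeta'/\zeta\to\la$. Using $n'=-bs_2/2$, we find
$\partial x/\partial b\sim2\zeta$ and $\partial y/\partial b=o(\zeta)$. We can
therefore fix $\tau_0$ such that $s^0$ lies in $|\bx|\le\varrho$ for
$\tau\ge\tau_0$, and the two-mode response $\xi=\partial\bx/\partial b$ at
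$\tau_0$ obeys
\begin{equation}\label{xi}
\xi_x\ge4|\xi_y|,\qquad\xi_x\ge32C_0/\la .
\end{equation}

{\it The critical solution.} Take $b=b_c+\ep\nu$ with $|\nu|\le K$, where
$K\ge1+\tau_0$ is a large constant, and let $d=\bx-\bx^0$. Gronwall's
inequality on $[0,\tau_0]$ gives
$$
d(\tau_0)=\ep\nu\xi+O(\ep)+O(K^2\ep^2),
$$
with constants independent of $K$. Consider the tube
$$
|d|\le\kappa(\tau)\equiv\tfrac12\ep\xi_x(K+\tau-\tau_0),\qquad
\tau_0\le\tau\le T .
$$
For small $\ep$ we have $\kappa\le\varrho$. Inside the tube,
Eqs.\ (\ref{lip}) and (\ref{xi}) give
$$
|d'-\Lambda d|\le\la\kappa/8+C_0\ep(K+1+\tau)\le\la\kappa/4 ,
$$
while $\kappa'\le\kappa/K<\la\kappa/2$ for large $K$. Thus the motion points
strictly inward on the faces $|d_y|=\kappa$, and strictly outward on the faces
$d_x=\pm\kappa$.

Choose $K$ large and then $\ep$ small. At $\tau_0$ we then have $|d_y|<\kappa$
for all $\nu$, and $\pm d_x>\kappa$ for $\nu=\pm K$. Let $\Omega_\pm$ be the
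set of $\nu$ for which either $\pm d_x\ge\kappa$ at $\tau_0$, or the orbit
first leaves the tube through the face $d_x=\pm\kappa$ before time $T$. These
two sets are disjoint and nonempty. They are open in $[-K,K]$, because exits
are transversal and the solution depends continuously on $b$. An interval
cannot be covered by two such sets, so some $\nu$ belongs to neither. We call
the corresponding amplitude $b_\ep$, and from now on the tilde denotes its
solution. We have proved
\begin{equation}\label{ref}
|b_\ep-b_c|\le K\ep,\qquad
|\tilde s(\tau)-s^0(\tau)|\le C\ep(1+\tau)\qquad(0\le\tau\le T).
\end{equation}

{\it Departure from the critical solution.} Let $0<\ell=|b-b_\ep|\le\ell_0$. By
Lemma 3 and Gronwall's inequality, $D_s\le C\ell$ on $[0,\tau_0]$. On this
interval the quotient $(s-\tilde s)/(b-b_\ep)$ starts from $O(\ep)$ and solves
the two-mode variational equation along $s^0$ with an error $O(\ep+\ell)$. This
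is where the second bound in Eq.\ (\ref{red}) is essential. Redefining
$d=\bx-\tilde\bx$, we obtain
$$
d(\tau_0)=(b-b_\ep)\left[\xi+O(\ep+\ell)\right].
$$
Put $X=\pm d_x$, with the sign of $b-b_\ep$. For small $\ep$ and $\ell_0$, we
have $|d_y|<X<\varrho$ and $X\ge\ell\xi_x/2$ at $\tau_0$.

We claim that, as long as $X\le\varrho$ and $\tau\le T$,
\begin{equation}\label{cone}
|d_y|\le X,\qquad Xe^{-\la\tau/2}\ \text{is nondecreasing}.
\end{equation}
Suppose this holds on $[\tau_0,\tau]$. Then $M[D_s]\le CX$ and
$\ell\le2X/\xi_x$ at time $\tau$. Equations (\ref{red}), (\ref{lip}), and
(\ref{xi}) give, for small $\ep$,
\begin{equation}\label{err}
|d'-\Lambda d|\le C_0\bigl(|\bx|+|\tilde\bx|+K\ep\bigr)X+C_0\ell
+C\ep(1+\tau)X\le\frac\la4X .
\end{equation}
Hence $X'\ge3\la X/4$, and $|d_y|$ decreases wherever $|d_y|=X$. Both
conditions (\ref{cone}) therefore persist beyond $\tau$, which proves the
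claim.

By Eq.\ (\ref{ref}), the first inequality in Eq.\ (\ref{err}) also yields
$$
\left|\frac{X'}X-\la\right|\le
C\left[e^{-\la\tau}+\ep(1+\tau)+X+\frac\ell X\right].
$$
Every term on the right has a bounded integral. For the second this follows
from $\ep T^2\le1$, and for the last two from Eq.\ (\ref{cone}). Consequently
\begin{equation}\label{X}
C^{-1}\ell e^{\la\tau}\le X\le C\ell e^{\la\tau}
\end{equation}
until $X=\varrho$ or $\tau=T$. If $\ell<e^{-\la T/2}$, then
$X\le Ce^{-\la T/4}$ for $\tau\le T/4$. Together with Eq.\ (\ref{ref}), this
proves part (ii).

If $\ell\ge e^{-\la T/2}$, then $X$ reaches $\varrho$ at a time
$\tau_e=\la^{-1}\ln(1/\ell)+O(1)\le T/2+C$, and
\begin{equation}\label{dom}
|s(\tau)-s_*|\le C\left[e^{-\la\tau}+e^{-\la(\tau_e-\tau)}+\ep(1+\tau)\right]
\qquad(\tau\le\tau_e).
\end{equation}

{\it The profile.} Take any sequence with $\ep+\ell\to0$ in this range and with
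a fixed sign of $b-b_\ep$. Then $\tau_e\to\infty$, $T-\tau_e\to\infty$, and
${\cal R}\to0$ uniformly. The functions $s(\tau_e+\theta)$ are equicontinuous,
and each of their locally uniform limits solves Eq.\ (\ref{bloch}) with
$b=b_c$.

By Eq.\ (\ref{dom}), such a limit tends to $s_*$ as $\theta\to-\infty$. By
Eqs.\ (\ref{ref}) and (\ref{cone}), it has $|y|\le\pm x$ for $\theta\le0$, and
$\pm x$ first equals $\varrho$ at $\theta=0$. As $n-n_*=(x+y)/2$, this
determines both the branch of the unstable manifold and the origin of time on
it. The limit is thus unique, and on it $n=N_\pm(\theta-\theta_\pm)$, with
fixed constants $\theta_\pm$. Setting $\tau_b=\tau_e+\theta_\pm$ gives
Eq.\ (\ref{taub}).

For any fixed large $\Theta$, the remainder in Eq.\ (\ref{prof}) now tends to
zero uniformly on $[\tau_b-\Theta,\tau_b]$. It does so on $[0,\Theta]$ as well,
since $s\to s^0$ there. Between these intervals, Eqs.\ (\ref{N}) and
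(\ref{dom}) bound both its supremum and its $L^1$ norm by
$C(e^{-\la\Theta}+\ep T^2)$. Since $\ep T^2\to0$ and $\Theta$ is arbitrary,
part (i) follows.

\section{Position of the Critical Line}

It remains to prove Eq.\ (\ref{beps}). We take $b=b_\ep$ and show that
${\cal K}=h(A)+\ep h_2(A)$ is almost conserved. Expanding Eq.\ (\ref{A}) and
using Eq.\ (\ref{zb}), we have
\begin{align}
R={}&\ep\left[d_a\Gamma\cdot\Phi-d_a\Phi\cdot G_0
-i\,\partial_{a^*}2\re\langle F,Z\rangle\right]\nonumber\\
&-i\,\partial_{a^*}2\re\langle F,w\rangle+O\left(\ep^2(1+\tau)^2\right).
\label{R2}
\end{align}
Here $F=F(t,u)$, and in such expressions $\partial_{a^*}$ acts on $F$ only.

Let us average the square bracket over a period at fixed $a$. Its first term
has zero mean. Since $G_0=\Gamma+\partial_t\Phi$, integration by parts shows
that $-d_a\Phi\cdot G_0$ has the same mean as $d_aG_0\cdot\Phi$. By the
definition of $G$, the mean of the whole bracket is then that of
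$-i\,\partial_{a^*}2\re\langle F,\Xi\rangle$, where
$$
\Xi=\Phi_0\vp_0+\Phi_1e^{-i\om t}\vp_1+Z
=\sum_m e^{-im\om t}\sum_{k:\,E_k\ne m\om_0}
\frac{\langle\vp_k,F_m\rangle}{m\om_0-E_k}\,\vp_k+O(\ep).
$$
By Eq.\ (\ref{h2}), this mean equals $-i\,\partial h_2/\partial a^*+O(\ep)$.

Thus $A'$ is the sum of the Hamiltonian field of ${\cal K}$, which conserves
${\cal K}$, an error $O(\ep^2(1+\tau)^2)$, and two oscillating terms. The first
of these is $\ep$ times a zero-mean periodic function of $t$ with slowly
varying coefficients. After an integration by parts, it changes ${\cal K}$ by
$O(\ep^2(1+\tau))$.

The second consists of the expressions $e^{im\om t}\langle Y,w\rangle$ and
their conjugates, where $Y$ is a derivative of $QF_m$ in $a$ or $a^*$. By (C),
$Y=(H-m\om)Y_1$, where $Y_1$ is a polynomial in $a,a^*$ with coefficients
bounded in $\|\cdot\|_H$. Equation (\ref{w}) then gives
$$
e^{im\om t}\langle Y,w\rangle=
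i\ep\frac d{d\tau}\left(e^{im\om t}\langle Y_1,w\rangle\right)
+O\left(\ep^2(1+\tau)\right).
$$
After an integration by parts, this term changes ${\cal K}$ by
$O(\ep^2(1+\tau)^2)$. Altogether,
\begin{equation}\label{K}
|{\cal K}(\tau)-{\cal K}(0)|\le C\ep^2(1+\tau)^3 .
\end{equation}

At $\tau=0$, the terms with $\langle\vp_1,\vp_0^3\rangle$ in
Eqs.\ (\ref{init}) and (\ref{Phi}) cancel, leaving
$$
A_0=1+O(\ep),\qquad
A_1=\frac{\ep b_c}{4\om_0}\langle\vp_1,v\vp_0\rangle+O(\ep^2).
$$
With Eqs.\ (\ref{E}) and (\ref{norm}), this gives
$$
{\cal K}(0)=\frac g2I_{00}
+\frac{\ep\sigma b_c^2}{4\om_0}\,\re\langle\vp_1,v\vp_0\rangle
+\ep h_2(1,0)+O(\ep^2).
$$
At $\tau_1=\la^{-1}|\ln\ep|$, Eq.\ (\ref{ref}) gives $s=s_*+O(\ep\tau_1)$. The
function ${\cal E}(s,b_c)$ on the sphere vanishes and is stationary at $s_*$,
and $h_2$ does not depend on the overall phase. Hence
$$
{\cal K}(\tau_1)=\frac g2I_{00}-\sigma(b_\ep-b_c)\sqrt{n_*(1-n_*)}
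+\ep h_2(a_*)+O(\ep^2\tau_1^2).
$$
Substitution into Eq.\ (\ref{K}) yields Eqs.\ (\ref{b1}) and (\ref{beps}). The
theorem is proved. $\Box$

\medskip
As an example, take the box $0<r<\pi$, with $\vp_k=\sqrt{2/\pi}\sin(k+1)r$ and
$E_k=k(k+2)/2$. Let $g=2\pi$, $v=2\cos r$, and $\om=\om_0=3/2$. Then
$\alpha=\beta=1$, $\delta=0$, and $n_*=b_c=\la=1/2$. Condition (C) holds
because $E_2=4>2\om_0$. At $a=a_*$, the nonresonant parts of
$\sqrt2\,F_m$, for $m=-1,0,1,2$, are found from Eq.\ (\ref{Fm}) to be
$$
-\tfrac34\vp_1+\tfrac12\vp_3,\qquad \tfrac14\vp_2-\vp_4,\qquad
\vp_3+\tfrac12\vp_5,\qquad \tfrac34\vp_0+\tfrac14\vp_2-\tfrac12\vp_4 .
$$
They give $h_2(a_*)=-115/576$. At $a=(1,0)$, the only nonresonant parts are
$\vp_1/4$ in $F_{-1}$ and $-\vp_2$ in $F_0$, so that $h_2(1,0)=-13/48$. The
term subtracted in the braces of Eq.\ (\ref{b1}) is $1/24$. Therefore
\begin{equation}
b_\ep=\frac12+\frac{17}{288}\,\ep+O\left(\ep^2|\ln\ep|^3\right).
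\end{equation}
The displacement is nonzero and far exceeds the width of the transition. In
particular, for small $\ep$ the first excursion at the two-mode critical value
$b=1/2$ is of the locked type.

\section{Density and Current}

The transition can be read from the shape of the cloud. By Eq.\ (\ref{zb}),
$\|z\|_\infty+\|\nabla z\|\le C\ep^{1/3}$ for $\tau\le T$. During one driving
period $a$ changes by $O(\ep)$, so the interference between the two modes
averages out to that accuracy. The period averages of the density and of the
current ${\bf j}=\im(\psi^*\nabla\psi)$ are thus
\begin{equation}
\overline{|\psi|^2}=(1-n_1)\vp_0^2+n_1|\vp_1|^2+O(\ep^{1/3}),\qquad
\overline{\bf j}=n_1\,\im(\vp_1^*\nabla\vp_1)+O(\ep^{1/3}).
\end{equation}
The first error is uniform in space, and the second is in $L^2$. This justifies,
at weak coupling, the envelope density and the topological current of
Ref.\ [2]. Near the critical line, their time dependence is given by
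Eq.\ (\ref{prof}).

For instance, at $\delta=0$ one has $n_+=1$. The cloud first freezes in an
equal superposition of the two modes for a time $2\ln(1/\ell)+O(1)$. According
to the sign of $b-b_\ep$, it then recovers the ground-state shape or takes the
shape and current of the excited mode.

\section{Discussion}

The critical line found in Ref.\ [2] is a property of the driven
Gross-Pitaevskii equation and does not depend on the two-mode truncation. The
other modes and the counter-rotating terms move it by $\ep b_1$ to leading
order, with $b_1$ given by Eq.\ (\ref{b1}), but broaden it by no more than
$2\exp(-\la c\,\ep^{-1/3}/2)$. Outside this layer, the populations follow
Eq.\ (\ref{prof}) and the order parameter obeys the logarithmic law
(\ref{eta}).

The result has the following limits. It concerns weak coupling and requires
(C), which the equidistant spectrum of a harmonic trap generally violates. It
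therefore does not cover the strongly interacting harmonic examples of
Ref.\ [2]. The exponential sharpness refers to the first passage near the
saddle. For later passages we have proved only the cruder statement (iii), and
nothing is claimed beyond the time $T$. The exponent $1/3$ comes from
Lemma 2 and need not be optimal. Finally, Eq.\ (\ref{gp}) is a mean-field
equation, so broadening by quantum or thermal fluctuations is not included.

\end{document}
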